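\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Bichromatic Compatible Matchings via Winding Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ red and $n$ blue points in general position in the plane, a \emph{$BR$-matching} joins the red points to the blue points by $n$ disjoint segments. Two such matchings are \emph{compatible} if no segment of one crosses a segment of the other. Aloupis, Barba, Langerman and Souvaine proved that any two $BR$-matchings are linked by a sequence in which consecutive matchings are compatible. We give a short, self-contained proof of this theorem. We order the matchings by winding numbers and show, with one construction, that the order has a least element and that every matching reaches it in at most $n-1$ steps. This also recovers the known linear bound on the diameter of the compatible bichromatic matching graph.
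\end{abstract}

\section{Introduction}

A planar straight line graph (PSLG) is a graph drawn in the plane with non-crossing segments as edges. Here two segments \emph{cross} if their intersection is a single point interior to both. Two PSLGs on a common vertex set are \emph{compatible} if no edge of one crosses an edge of the other. A basic reconfiguration question is whether any two graphs in a given family are linked by a \emph{compatible sequence}, that is, a sequence of graphs of the family in which each is compatible with the next. For non-crossing perfect matchings of $2n$ uncolored points, Aichholzer et al.~\cite{Uncolored} showed that $O(\log n)$ steps are enough, and Razen~\cite{Razen} showed that $\Omega(\log n/\log\log n)$ steps may be needed.

Let $P=B\cup R$ consist of $n$ blue and $n$ red points, no three of them collinear. A \emph{$BR$-matching} is a non-crossing perfect matching of $P$ whose segments each join a red point to a blue point. The \emph{compatible bichromatic matching graph} $G_P$ has the $BR$-matchings as its nodes, two of them being adjacent when they are compatible. Aichholzer, Hurtado and Vogtenhuber~\cite{Question} asked whether $G_P$ is connected.

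Aloupis, Barba, Langerman and Souvaine~\cite{ABLS} proved that it is, and gave point sets for which its diameter is linear in $n$. Aichholzer, Barba, Hackl, Pilz and Vogtenhuber~\cite{ABHPV} found a second proof, the simplest one known to us, which bounds the diameter by $2n$. Both proofs move a matching off a ham-sandwich cut and then recurse on the two sides of the cut. Their main effort goes into controlling how each new matching meets the cut. In~\cite{ABLS} this is done by repeatedly gluing and recoloring segments. In~\cite{ABHPV} it is done by maintaining a color invariant along the cut while a convex subdivision is built, and then counting the faces and the segments that cross the cut.

Our proof has no cut to control, so it needs neither these arguments nor the ham-sandwich theorem and its recursion. We compare two matchings through the winding number of their alternating cycles. One compatible step lowers this winding number wherever it is largest, and raises it nowhere. Connectivity and a linear bound follow in a few lines.

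Two ingredients come from earlier work. The first is the way we produce a compatible matching in Section~\ref{sec:tools}. Coloring the sides of segments is due to~\cite{ABLS}, who combined it with a ray-shooting lemma of Abellanas et al.~\cite{Abellanas}. Giving a ray the color of the side it hits, and matching the points where the color switches, is due to~\cite{ABHPV}. We prove the short version that we need. The second is the idea of pushing down a height function where it most exceeds another one. This is familiar from the work of Thurston~\cite{Thurston} on tilings and of Propp~\cite{Propp} on the matchings of a fixed plane bipartite graph. Their results do not apply here, since the red-blue segments spanned by $P$ may cross one another. Our contribution is a height function for $BR$-matchings, together with Lemma~\ref{lem:lower}, which realizes the push by a compatible step.

\section{The lowest matching}\label{sec:lowest}

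For a segment $s$ directed from $a$ to $b$ and a point $x\notin s$, let $2\pi\,\theta_s(x)\in(-\pi,\pi)$ be the signed angle from $a-x$ to $b-x$, counterclockwise being positive. Reversing $s$ changes the sign of $\theta_s$, and subdividing $s$ splits $\theta_s$ into a sum. For a collection $S$ of directed segments, let $\theta_S=\sum_{s\in S}\theta_s$. If $S$ forms closed curves, then $\theta_S(x)$ is their total winding number around $x$. In particular, if $S$ is the boundary of a bounded polygonal region $F$, directed so that $F$ is on its left, then $\theta_S$ is the indicator function $\one_F$. Equalities and inequalities between such functions are meant to hold outside finitely many lines.

We direct every segment of a $BR$-matching $M$ from red to blue, and call $\theta_M$ the \emph{height} of $M$. Given a second $BR$-matching $M'$, the \emph{arrangement of $M$ and $M'$} is the PSLG formed by the segments that belong to exactly one of them, with a vertex added at each crossing. Faces are always taken to be open.

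\begin{observation}\label{obs:winding}
Let $M$ and $M'$ be $BR$-matchings. The function $w=\theta_M-\theta_{M'}$ is constant on each face of their arrangement and is zero on the unbounded face. Its values are integers of absolute value at most $n-1$. Crossing an edge of the arrangement from right to left increases $w$ by one if the edge lies on $M$, and decreases $w$ by one if it lies on $M'$. In particular, $w=0$ only if $M=M'$.
\end{observation}
\begin{proof}
The common segments cancel. The others form closed curves, which follow $M$ forwards and $M'$ backwards, and $w$ is the total winding number of these curves. Moreover, $w$ is a sum of at most $2n$ terms of absolute value less than $1/2$.
\end{proof}

All of the geometry is contained in the next lemma, which we prove in Section~\ref{sec:lowering}.

\begin{lemma}\label{lem:lower}
Let $M$ and $M'$ be $BR$-matchings such that $\theta_M-\theta_{M'}$ has maximum $k>0$. Let $K$ be the union of the faces of their arrangement on which this maximum is attained. Then some $BR$-matching $N$, compatible with $M$, satisfies $\theta_N\le\theta_M-\one_K$.
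\end{lemma}

\begin{theorem}\label{thm:main}
Let $P=B\cup R$ be in general position, with $|B|=|R|=n$. There is a $BR$-matching $H$ that can be reached from every $BR$-matching of $P$ by a compatible sequence with at most $n-1$ steps.
\end{theorem}
\begin{proof}
By Observation~\ref{obs:winding}, pointwise comparison of heights is a partial order on the $BR$-matchings. They form a finite set, which is nonempty because a shortest red-blue perfect matching has no crossings. Let $H$ be a minimal element.

Every $BR$-matching $M$ satisfies $\theta_M\ge\theta_H$. Otherwise, $\theta_H-\theta_M$ would have a positive maximum, and Lemma~\ref{lem:lower} applied to $H$ and $M$ would give a matching strictly below $H$.

Let $k(M)$ be the maximum of $\theta_M-\theta_H$, an integer between $0$ and $n-1$. If $k(M)=0$, then $\theta_M=\theta_H$ and so $M=H$. If $k(M)>0$, then Lemma~\ref{lem:lower} applied to $M$ and $H$ gives a matching $N$, compatible with $M$, such that
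\[
\theta_N-\theta_H\ \le\ \theta_M-\theta_H-\one_K\ \le\ k(M)-1 .
\]
Thus $k(N)<k(M)$, and we arrive at $H$ after at most $k(M)$ steps.
\end{proof}

\begin{corollary}\label{cor:connected}
Any two $BR$-matchings of $P$ are linked by a compatible sequence with at most $2n-2$ steps. In particular, $G_P$ is connected.
\end{corollary}

Taking one of the two matchings to be a ham-sandwich matching gives the theorem as it is stated in~\cite{ABLS}.

\section{Painted graphs and convex faces}\label{sec:tools}

Let $G$ be a PSLG without isolated vertices. Each edge has two \emph{sides}, and we direct each side so that the face it borders is on its left. Two consecutive sides along the boundary of a face meet in a \emph{corner}, whose angle lies in $(0,2\pi]$. A corner is \emph{reflex} if its angle exceeds $\pi$. Suppose that every side is painted black or white. A corner is a \emph{switch} if its two sides have different colors.

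Let $X$ be a union of bounded faces of $G$ and let $Q\subseteq P$. The sides and corners of $X$ are those of its faces. We say that $X$ is \emph{well-painted for $Q$} if the following conditions hold.
\begin{itemize}
\item[(a)] There is exactly one switch of $X$ at each point of $Q$, and there are no others. The color changes from white to black at a red point, and from black to white at a blue point.
\item[(b)] Every reflex corner of $X$ is a switch, and its white side lies on a segment joining its apex to another point of $P$.
\end{itemize}
Let $\beta_X$ be the sum of $\theta_e$ over the black sides $e$ of $X$.

\begin{lemma}\label{lem:painted}
If $X$ is well-painted for $Q$, then $Q$ has a $BR$-matching $N$ such that $\theta_N\le\beta_X$ and every segment that crosses a segment of $N$ meets $X$.
\end{lemma}
\begin{proof}
Suppose that $X$ has a reflex corner, with apex $p$. Extend its white side beyond $p$ until it first meets $G$, at a point $y$, and make $y$ a vertex if it is not one already. By (b) and general position, $y\notin P$. Hence the corner at $y$ in which the extension arrives is neither a switch nor reflex. Add the edge $py$ to $G$, remove it from $X$, and paint both of its sides with the color of that corner.

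This creates no switch and no reflex corner at $y$. The corner at $p$ splits into two corners that are not reflex. Exactly one of them is a switch, and it has the same change of color as before. Thus $X$ is still well-painted and has one reflex corner fewer. The two sides of $py$ have the same color and opposite directions, so $\beta_X$ is unchanged. By repeating this step, we may assume that $X$ has no reflex corner, so that all of its faces are convex polygons.

Let $C$ be a face of $X$. If its whole boundary is black, then it contributes $\one_C\ge0$ to $\beta_X$. Otherwise, by (a), the black part of its boundary consists of disjoint arcs (possibly none), each running counterclockwise from a red point $r$ to a blue point $b$. For each such arc $\alpha$, put the chord $rb$ into $N$. By (a), this matches every point of $Q$ exactly once. Either $\alpha$ is the segment $rb$ itself, or $\alpha$ followed by $br$ runs counterclockwise around a convex polygon. In both cases $\theta_\alpha\ge\theta_{rb}$. Summing over all faces gives $\beta_X\ge\theta_N$.

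Finally, a segment that crosses a chord of $C$ must meet the open face $C$, even if the chord lies along the boundary of $C$. This proves the last claim of the lemma, and shows that chords of different faces do not cross. Two chords of the same convex face do not cross either, because their arcs are disjoint.
\end{proof}

\section{Lowering a matching}\label{sec:lowering}

We now prove Lemma~\ref{lem:lower}. The plan is to surround $K$ with black sides and to apply Lemma~\ref{lem:painted} to the region outside $K$.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $A$ be the arrangement of $M$ and $M'$. Since $k$ is positive and is the maximum, Observation~\ref{obs:winding} shows that $K$ is bounded and that
\begin{equation}\label{eq:sides}
\text{$K$ borders an edge of $A$ only on the left if it lies on $M$, and only on the right if it lies on $M'$.}
\end{equation}
A segment common to $M$ and $M'$ meets no other segment of either matching, so it lies inside a face of $A$. Let $M_K$ be the set of common segments that lie in $K$; we will keep these. Let $Q$ be the set of endpoints of $M\setminus M_K$.

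Take a rectangle $\Gamma$ with $P$ in its interior. Let $G$ be the PSLG formed by the boundary of $\Gamma$, the segments of $M\setminus M_K$, and those edges of $A$ that lie on $M'$ and border $K$. The segments of $M$ are subdivided where these edges end on them. Since $G$ contains the boundary of $K$ and avoids $K$, the set $K$ is a union of faces of $G$. Let $X$ be the union of the other bounded faces of $G$. No segment of $M$ meets $X$.

Paint white both sides of the boundary of $\Gamma$ and the right side of each segment of $M\setminus M_K$. Paint all other sides black. By~\eqref{eq:sides}, every side of $K$ is black. To see that $X$ is well-painted for $Q$, we examine the three kinds of vertices of $G$.
\begin{itemize}
\item At a vertex of $\Gamma$, the corner of $X$ is convex and white.

\item Consider a vertex at which $s\in M$ crosses $s'\in M'$. By~\eqref{eq:sides}, the only one of the four quadrants that can belong to $K$ is the one left of $s$ and right of $s'$. Hence, near this vertex, $G$ consists of $s$ and the half of $s'$ to the left of $s$. There is a white corner of angle $\pi$ on the right of $s$, and there are two convex black corners on its left. None of them is a switch or reflex.

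\item Consider a point $p\in Q$, and let $s$ be its segment in $M$. If $p$ has degree one in $G$, then its only corner is formed by the two sides of $s$. Otherwise, $p$ is also the end of an edge that lies on $M'$ and borders $K$. Then one of the two corners at $p$ belongs to $K$, and it must be the one with two black sides. In both cases $X$ has exactly one corner at $p$, formed by the white right side of $s$ and a black side. The right side of $s$ is directed from blue to red, so it enters this corner if $p$ is red and leaves it if $p$ is blue.
\end{itemize}
This verifies (a) and (b). Let $N_0$ be the $BR$-matching of $Q$ given by Lemma~\ref{lem:painted}, and let $N=N_0\cup M_K$. As the segments of $M$ avoid $X$, none of them crosses a segment of $N_0$. Therefore $N$ is a $BR$-matching of $P$, and it is compatible with $M$.

It remains to compare the heights, which we do by summing $\theta_e$ over all black sides $e$ of $G$ in two ways. The two sides of an edge lying on $M'\setminus M$ cancel, and what remains are the left sides of the segments of $M\setminus M_K$, directed from red to blue. So the sum is $\theta_{M\setminus M_K}$. On the other hand, the sides of $K$ contribute $\one_K$ and the black sides of $X$ contribute $\beta_X$. Hence
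\[
\theta_{M\setminus M_K}\ =\ \one_K+\beta_X\ \ge\ \one_K+\theta_{N_0}.
\]
Adding $\theta_{M_K}$ to both sides gives $\theta_M\ge\one_K+\theta_N$.
\end{proof}

\section{Remarks}

The bound in Corollary~\ref{cor:connected} is not an improvement on~\cite{ABHPV}, whose recursion also gives $2n-2$ when it is evaluated exactly. It is tight up to a constant factor, by the linear lower bound in~\cite{ABLS}.

The proof does give some additional structure. A point set may have several ham-sandwich matchings, whereas $H$ is determined by $P$: it is the least element of the height order. It also has a direct description. By the shoelace formula,
\[
\int_{\mathbb R^2}(\theta_M-\theta_H)\ =\ \frac12\sum_{rb\in M}\det(r,b)\ -\ \frac12\sum_{rb\in H}\det(r,b),
\]
so $H$ is the unique $BR$-matching that minimizes $\sum\det(r,b)$. Reflecting the plane reverses the order, so there is a greatest element as well. The two coincide exactly when $P$ has only one $BR$-matching; such point sets were characterized by Asinowski, Miltzow and Rote~\cite{AMR}.

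{\small
\begin{thebibliography}{9}

\bibitem{Abellanas}
M.~Abellanas, A.~Garc\'ia, F.~Hurtado, J.~Tejel, and J.~Urrutia.
Augmenting the connectivity of geometric graphs.
\emph{Computational Geometry}, 40(3):220--230, 2008.

\bibitem{ABHPV}
O.~Aichholzer, L.~Barba, T.~Hackl, A.~Pilz, and B.~Vogtenhuber.
Linear transformation distance for bichromatic matchings.
\emph{Computational Geometry}, 68:77--88, 2018. arXiv:1312.0884.

\bibitem{Uncolored}
O.~Aichholzer, S.~Bereg, A.~Dumitrescu, A.~Garc\'ia, C.~Huemer, F.~Hurtado, M.~Kano, A.~M\'arquez, D.~Rappaport, S.~Smorodinsky, D.~Souvaine, J.~Urrutia, and D.~R. Wood.
Compatible geometric matchings.
\emph{Computational Geometry}, 42(6--7):617--626, 2009.

\bibitem{Question}
O.~Aichholzer, F.~Hurtado, and B.~Vogtenhuber.
Compatible matchings for bichromatic plane straight-line graphs.
In \emph{Proc. 28th European Workshop on Computational Geometry}, 2012.

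\bibitem{ABLS}
G.~Aloupis, L.~Barba, S.~Langerman, and D.~L. Souvaine.
Bichromatic compatible matchings.
\emph{Computational Geometry}, 48(8):622--633, 2015. arXiv:1207.2375.

\bibitem{AMR}
A.~Asinowski, T.~Miltzow, and G.~Rote.
Quasi-parallel segments and characterization of unique bichromatic matchings.
\emph{Journal of Computational Geometry}, 6(1):185--219, 2015.

\bibitem{Propp}
J.~Propp.
Lattice structure for orientations of graphs.
Preprint, 1993. arXiv:math/0209005.

\bibitem{Razen}
A.~Razen.
A lower bound for the transformation of compatible perfect matchings.
In \emph{Proc. 24th European Workshop on Computational Geometry}, 2008.

\bibitem{Thurston}
W.~P. Thurston.
Conway's tiling groups.
\emph{American Mathematical Monthly}, 97(8):757--773, 1990.

\end{thebibliography}
}

\end{document}
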